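# Exact belief constructions: when can partial observability be eliminated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kori and Watanabe proved that a partially observable coalgebra has the same optimal value as its belief coalgebra, which is in general still partially observable. We remove their strictness hypothesis and the distributive-law axioms, and extend their theorem to effectful schedulers. We then determine when partial observability can be eliminated altogether. For a monad on sets with rank, every system has an exact fully observable model if and only if the monad satisfies an equational condition that we call *splitting*. Sufficiency comes from a new belief construction, which covers weights in every semiring. Necessity holds for arbitrary models, however they are constructed.

## 1. Introduction

### Known results

The reduction of a POMDP to a fully observable belief MDP goes back to Åström [1]. The most general correctness theorem that we know is due to Kori and Watanabe [12], and builds on coalgebraic determinization [13].

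They consider systems $S\to(FTS)^A\times O$ in a cartesian closed category, with a distributive law $\lambda:TF\Rightarrow FT$. The value $V^*$ is a join over deterministic observation-based schedulers, computed with an algebra $\tau:FT\Omega\to\Omega$. Given a *belief decomposition*, they construct a system $\mathsf{Bel}(c)$ and prove $V^*(c)=V^*(\mathsf{Bel}(c))$ under three hypotheses.

- **Compatibility:** $\tau=\rho\circ F\sigma$, where $\rho$ is a monotone $F$-algebra, $\sigma$ is a monotone Eilenberg–Moore algebra, and $\sigma\circ T\rho=\rho\circ F\sigma\circ\lambda$.
- **Strictness:** $\sigma\circ T\bot=\bot$.
- **Purity:** the states within a belief carry that belief's observation. This is equation (P) below.

They also give sufficient conditions under which revealing the state of $\mathsf{Bel}(c)$ does not change the value. They verify these for nonempty finite subsets, distributions and $\mathbb R_{\ge0}$-weights. Effectful schedulers and weak distributive laws are left as future work.

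Related sufficient conditions for abstract conditioning are hypernormalisation [6, 10], conditionals in Markov categories [5, 14], and the monads with support of Baltieri and Virgo [2]. We know of no earlier necessary and sufficient condition on a monad for a fully observable reduction to exist.

### New results

1. **Correctness (Theorem 2).** The theorem of [12] holds without strictness, and for any strong natural transformation $\lambda$. It holds for each scheduler and horizon, including schedulers with any effect that commutes with $\sigma$. Neither purity nor commutation can be omitted.

2. **Full observability (Theorem 4).** Let $T$ be a splitting monad on $\mathbf{Set}$ and let $FX=R\times X+E$, a form that covers all three instances in [12]. Then every system has a fully observable belief system with exactly the same achievable payoffs. No hypothesis on the system is needed. This includes monads, such as multisets, for which no belief decomposition in the sense of [12] gives a fully observable reduction.

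3. **Characterization (Theorem 5).** For monads on $\mathbf{Set}$ with rank, splitting is necessary and sufficient for every system to have an exact model.

4. **Optimal values (Theorem 7).** For linear theories without constants, splitting is necessary even if only the values of [12] must be preserved. For convex sets of distributions, even this weaker reduction is impossible.

Exactness in item 3 refers to traces. Section 5 shows that the same characterization in terms of optimal values is false for general monads.

## 2. The correctness theorem

### 2.1 Notation

Let $\mathbb C$ have finite products. Fix a strong monad $T$, a strong functor $F$, and a natural transformation $\lambda:TF\Rightarrow FT$ such that
$$\lambda\circ T\mathrm{st}^F\circ \mathrm{st}^T=F\mathrm{st}^T\circ \mathrm{st}^F\circ(\mathrm{id}\times\lambda).$$
In $\mathbf{Set}$ the conditions on strengths are automatic. We impose no unit or multiplication law on $\lambda$.

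An *evaluation* consists of an Eilenberg–Moore algebra $\sigma:T\Omega\to\Omega$ and a map $\rho:F\Omega\to\Omega$ with $\sigma\circ T\rho=\rho\circ F\sigma\circ\lambda$.

Let $G$ be a strong functor and $\gamma:G\Omega\to\Omega$. For $w:\Gamma\to GX$ and $\phi:\Gamma\times X\to\Omega$, write
$$\gamma_{x\leftarrow w}\,\phi(x):=\gamma\circ G\phi\circ\mathrm{st}\circ\langle\mathrm{id},w\rangle .$$
In $\mathbf{Set}$ this is $\gamma(G\phi(w))$. Naturality and associativity of the strength give
$$\gamma_{y\leftarrow Gh(w)}\phi(y)=\gamma_{x\leftarrow w}\phi(hx),\qquad 
\gamma_{(z,x)\leftarrow \mathrm{st}(z_0,w)}\phi(z,x)=\gamma_{x\leftarrow w}\phi(z_0,x).\tag{1}$$
The laws of a strong monad and of its algebras give
$$\sigma_{x\leftarrow\eta x_0}\phi(x)=\phi(x_0),\qquad 
\sigma_{x\leftarrow\mu W}\phi(x)=\sigma_{w\leftarrow W}\,\sigma_{x\leftarrow w}\phi(x).\tag{2}$$
For $W:\Gamma\to TFX$ we also have
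$$\rho_{w\leftarrow\lambda W}\,\sigma_{x\leftarrow w}\phi(x)=\sigma_{y\leftarrow W}\,\rho_{x\leftarrow y}\phi(x).\tag{3}$$
Indeed, by the strength condition and naturality of $\lambda$, the left side equals
$$\rho\circ F\sigma\circ\lambda\circ TF\phi\circ T\mathrm{st}^F\circ\mathrm{st}^T\circ\langle\mathrm{id},W\rangle.$$
Replacing $\rho\circ F\sigma\circ\lambda$ by $\sigma\circ T\rho$ gives the right side.

### 2.2 Systems and controllers

A *system* $c$ consists of maps $\delta:A\times S\to FTS$ and $\mathrm{obs}:S\to O$. Its *fully observable counterpart* $c^{\rm full}$ has $\mathrm{id}_S$ in place of $\mathrm{obs}$.

An *effect* is a strong functor $M$ with a map $\nu:M\Omega\to\Omega$. It is *commuting* if, for all $w,m,\phi$,
$$\sigma_{x\leftarrow w}\,\nu_{y\leftarrow m}\phi(x,y)=\nu_{y\leftarrow m}\,\sigma_{x\leftarrow w}\phi(x,y).$$
A *controller* is a memory object $Q$ with a map $k:Q\times O\to M(A\times Q)$. For $v:S\times Q\to\Omega$, put
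$$\Psi_c^o v(s,q)=\nu_{(a,q')\leftarrow k(q,o)}\;\rho_{t\leftarrow\delta(a,s)}\;\sigma_{s'\leftarrow t}\;v(s',q'),
\qquad \Psi_cv(s,q)=\Psi_c^{\mathrm{obs}(s)}v(s,q).$$
The *$n$-step payoff* with terminal payoff $v$ is $(\Psi_c)^nv$.

This contains the semantics of [12]. In their setting take $M=\mathrm{Id}$ and $\nu=\mathrm{id}$, which is a commuting effect. Take $Q=A^{O^+}$ and $k(u,o)=(u(o),\,h\mapsto u(oh))$. Their operator, on maps $g:S\times A^{O^*}\to\Omega$, is
$$\Phi g(s,p)=\rho_{t\leftarrow\delta(p(\varepsilon),s)}\,\sigma_{s'\leftarrow t}\,g\big(s',\,h\mapsto p(\mathrm{obs}(s')h)\big).$$
For $j(s,u)=(s,\,h\mapsto u(\mathrm{obs}(s)h))$, substitution gives $(\Phi g)\circ j=\Psi_c(g\circ j)$. Precomposition preserves $\bot$, so their value at an initial map $i$ is
$$V^*(c)=\bigvee_{u:O^+\to A}\ \bigvee_n\ (\Psi_c)^n\bot\,(i,u).\tag{4}$$

In $\mathbf{Set}$, each memory state $q$ of a deterministic controller unfolds to a scheduler $u_q$: if $k(q,o)=(a,q')$, put $u_q(o)=a$ and $u_q(oh)=u_{q'}(h)$. By induction, $q$ and $u_q$ have the same payoffs whenever the terminal payoff ignores memory. Thus deterministic controllers and schedulers are interchangeable.

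### 2.3 Correctness

A *belief structure* for $c$ is an object $B$ with maps
$$\iota:B\to TS,\qquad \bar o:B\to O,\qquad \alpha:TS\to TB,\qquad e:S\to B$$
such that $\mu\circ T\iota\circ\alpha=\mathrm{id}$ and $\iota\circ e=\eta$. It is *normalised* if $T\mathrm{obs}\circ\iota=\eta\circ\bar o$. It is *pure* if
$$T\langle\mathrm{obs},\mathrm{id}\rangle\circ\iota=\mathrm{st}\circ\langle\bar o,\iota\rangle.\tag{P}$$
Put $\mathrm{Det}=F\mu\circ\lambda\circ T\delta\circ\mathrm{st}:A\times TS\to FTS$. The *belief system* $\hat c$ has observation map $\bar o$ and transitions
$$\hat\delta(a,b)=F\alpha\,(\mathrm{Det}(a,\iota b)).\tag{5}$$
The system $\mathsf{Bel}(c)$ of [12] is the case where $B$ is the pullback of $T\mathrm{obs}$ along $\eta_O$. It is normalised by construction.

For $v:S\times Q\to\Omega$, define $Lv(b,q)=\sigma_{s\leftarrow\iota b}\,v(s,q)$. The next lemma adapts the usual argument for trace semantics by determinization [11].

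**Lemma 1.** For every belief structure and every controller with a commuting effect,
$$\Psi^o_{\hat c}(Lv)(b,q)=\sigma_{s\leftarrow\iota b}\,\Psi^o_cv(s,q).$$

*Proof.* By (1), (2) and $\mu\circ T\iota\circ\alpha=\mathrm{id}$,
$$\sigma_{b'\leftarrow\alpha t}Lv(b',q')=\sigma_{s'\leftarrow t}v(s',q').$$
Call this quantity $\phi(t)$, and put $W=T\delta(\mathrm{st}(a,\iota b))$. Then
$$\begin{aligned}
\rho_{\beta\leftarrow\hat\delta(a,b)}\,\sigma_{b'\leftarrow\beta}Lv(b',q')
&=\rho_{t\leftarrow F\mu(\lambda W)}\phi(t)&&\text{by (1)}\\
&=\rho_{w\leftarrow\lambda W}\,\sigma_{t\leftarrow w}\phi(t)&&\text{by (1), (2)}\\
&=\sigma_{y\leftarrow W}\,\rho_{t\leftarrow y}\phi(t)&&\text{by (3)}\\
&=\sigma_{s\leftarrow\iota b}\,\rho_{t\leftarrow\delta(a,s)}\phi(t)&&\text{by (1).}
\end{aligned}$$
Apply $\nu_{(a,q')\leftarrow k(q,o)}$ and commute it with $\sigma_{s\leftarrow\iota b}$. ∎

**Theorem 2.** For every pure belief structure, every controller with a commuting effect, every $v$ and every $n$,
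$$(\Psi_{\hat c})^n(Lv)=L\big((\Psi_c)^nv\big).$$
If the structure is also normalised, then for every constant $\omega:1\to\Omega$,
$$(\Psi_{\hat c})^n\omega\,(es,q)=(\Psi_c)^n\omega\,(s,q).$$
In particular, in the setting of [12], compatibility and purity alone imply $V^*(c)=V^*(\mathsf{Bel}(c))$. The same holds for the join over any set of controllers with commuting effects.

*Proof.* By (P) and (1),
$$\sigma_{s\leftarrow\iota b}\phi(\bar ob,s)=\sigma_{s\leftarrow\iota b}\phi(\mathrm{obs}(s),s).$$
Lemma 1 with $o=\bar ob$ therefore gives $\Psi_{\hat c}L=L\Psi_c$. Iteration proves the first claim.

If the structure is normalised, then by (1) and (2),
$$L\omega(b,q)=\sigma_{o\leftarrow T\mathrm{obs}(\iota b)}\,\omega=\sigma_{o\leftarrow\eta(\bar ob)}\,\omega=\omega .$$
Also $Lv(es,q)=v(s,q)$ for every $v$. This proves the second claim.

Finally, $\bot$ is a constant, because precomposition preserves it. Apply (4). ∎

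The following instances lie outside the theorem of [12].

- **Powerset with the empty set.** Take $F=\mathrm{Id}$, $\Omega=\{0,1\}$, $\sigma=\bigwedge$ and $\rho=\mathrm{id}$. This model of termination is explicitly set aside in [12] because it is not strict.
- **Randomized controllers.** For POMDPs and $\mathbb R_{\ge0}$-weighted systems, let $M=\mathcal D$ be the finite distribution monad and $\nu$ expectation. Commutation is the interchange of finite sums.
- **A weak distributive law.** Take $T=\mathcal D$ and $FX=\mathbb R_{\ge0}\times\mathcal P^+X$, where $\mathcal P^+$ is the nonempty powerset. The law of Goy and Petrişan [8] gives
$$\lambda\Big(\sum p_i\,(r_i,U_i)\Big)=\Big(\sum p_ir_i,\ \big\{\textstyle\sum p_id_i: d_i\in\mathcal DU_i\big\}\Big).$$
On $[0,\infty]$, expectation and $\rho(r,U)=r+\inf U$ form an evaluation, since the $d_i$ are chosen independently. So Theorem 2 covers POMDPs with adversarially chosen transitions, under randomized observation-based control.

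### 2.4 Purity and commutation cannot be omitted

From now on $\mathbb C=\mathbf{Set}$, and state and action sets are nonempty. An *objective* is an evaluation on a complete lattice for which $\rho$ and $\sigma$ are monotone and $\sigma$ is strict, as in [12].

An *output system* is a system with an initial state for $FX=R\times X$. Here $(R,\sigma^R)$ is a $T$-algebra and $\lambda=\langle\sigma^R\circ T\pi_1,T\pi_2\rangle$, which is a distributive law. Write $\delta=\langle\mathrm{out},\mathrm{next}\rangle$. The *trace* of a scheduler $u$ is the following sequence in $R$, where $o=\mathrm{obs}(s)$:
$$\mathrm{tr}_0(s,u)=\mathrm{out}(u(o),s),\qquad 
\mathrm{tr}_{n+1}(s,u)=\sigma^R_{s'\leftarrow\mathrm{next}(u(o),s)}\mathrm{tr}_n\big(s',u(o\,-)\big).$$

We use two kinds of evaluation. In both, compatibility holds because $\rho$ is a $T$-algebra homomorphism.

- The *trace evaluation* is $\Omega=R^{\mathbb N}$, with $\rho$ prepending an element. The first $n$ coordinates of the $n$-step payoff are those of the trace, whatever the terminal payoff.
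- Let $\Lambda$ be a strict monotone $T$-algebra on a complete lattice and $h:R\to\Lambda$ a homomorphism. The *two-step objective* of $h$ is $\Omega=\Lambda^2$ with $\rho(r,(l_0,l_1))=(hr,l_0)$. The value $\bigvee_n(\Psi_c)^n\bot$ of a scheduler is $(h\,\mathrm{tr}_0,\,h\,\mathrm{tr}_1)$.

Both examples below use $h=\mathrm{id}$ and actions $a,b$. All unspecified outputs are $0$, and noninitial states loop.

**Purity.** Let $T$ be the free distributive lattice monad without bounds, and let $R=\{0,1\}$. Use the belief object of [12]. Put $\alpha(t)=\eta(t)$ if $t\in B$, and $\alpha(t)=Te(t)$ otherwise.

Membership in $B$ depends only on $T\mathrm{obs}(t)$ and is invariant under injective renaming of observations. Hence $\alpha$ is natural and coherent along injections, and is a belief decomposition in the sense of [12].

Let the initial state move to $t=\mathrm{majority}(x_1,x_2,y)$, where $x_1,x_2$ have observation $1$ and $y$ has observation $2$. Let $x_1$ output $1$ on $a$, and let $y$ output $1$ on $b$. The optimal second output is $1$. But $t$ is itself a belief, with observation $1$, and it outputs $0$ on both actions. So the values differ, although every hypothesis of [12] except purity holds.

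**Commutation.** Let $T$ be the nonempty finite powerset and $R=([0,1],\min)$. Let $M=\mathcal D$ with expectation. The initial state moves to $\{x,y\}$, and there is only one observation. State $x$ outputs $1$ on $a$, and $y$ outputs $1$ on $b$. Uniform randomization achieves second payoff $1/2$. The belief $\{x,y\}$ outputs $0$ on both actions.

## 3. An exact belief construction

Write $T_*X=T(X+\{*\})$, and view its elements as terms with one extra variable $*$. For $w\in T_*Y$ and $t_y\in T_*X$, let $w[y:=t_y]\in T_*X$ denote substitution, that is, Kleisli extension with $*$ held fixed.

**Definition 3.** The monad $T$ *splits* if, for every $f:X\to O$ and $t\in T_*X$, there are $w\in T_*O$ and $t_o\in T_*X_o$, where $X_o=f^{-1}(o)$, such that
$$t=w[o:=t_o].$$

We require no uniqueness, naturality or normalisation. The condition is in the spirit of hypernormalisation [6, 10], and unnormalised beliefs are familiar from filtering [15]. The shared variable $*$ is needed for the characterization, as Section 6 shows.

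**The construction.** Suppose that $T$ splits and $FX=R\times X+E$, for sets $R,E$ and any natural $\lambda$. Let $c$ be a system.

Choose $y_0\in F1$. This set is nonempty because $\delta$ takes a value. For $x\in X$, let $y_0(x)\in FX$ be the image of $y_0$ under $x:1\to X$. Add to $c$ an idle state $*$, with any observation and with $\delta(a,*)=y_0(\eta*)$. Payoffs at the old states are unchanged.

For each $t\in T_*S$ choose a splitting $t=w_t[o:=t_o]$ along $\mathrm{obs}$. Put
$$B=\{\dagger\}+\coprod_{o\in O}T_*S_o,$$
and define
$$\iota(o,p)=p,\qquad \bar o(o,p)=o,\qquad e(s)=(\mathrm{obs}(s),\eta s),$$
$$\iota(\dagger)=\eta*,\qquad \bar o(\dagger)=\mathrm{obs}(*),\qquad e(*)=\dagger .$$
Define $\beta_t:O+\{*\}\to B$ by $\beta_t(o)=(o,t_o)$ and $\beta_t(*)=\dagger$, and set
$$\alpha(t)=T\beta_t(w_t).$$
The splitting equation says that $\mu\circ T\iota\circ\alpha=\mathrm{id}$. Define $\hat c$ by (5) for $b\neq\dagger$, and by $\hat\delta(a,\dagger)=y_0(\eta\dagger)$.

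Call an effect *total* if $\nu_{y\leftarrow m}\,\omega=\omega$ for all constants $\omega$. Deterministic and randomized control are total.

**Theorem 4.** Let $T$ split and let $FX=R\times X+E$. Fix an evaluation, a total commuting effect, $\omega\in\Omega$ and $s\in S$. Use terminal payoff $\omega$ in $c$, and $L\omega$ in $\hat c$ and $\hat c^{\rm full}$.

(a) Every controller has the same $n$-step payoffs from $s$ in $c$ as from $es$ in $\hat c$, for all $n$.

(b) For every controller of $\hat c^{\rm full}$ with an initial memory state, there is a controller of $c$ with an initial memory state that has the same $n$-step payoffs for all $n$. It does not depend on the evaluation.

(c) For every objective, $V^*(c)=V^*(\hat c)=V^*(\hat c^{\rm full})$.

*Proof.* Put $\omega_0=\omega$ and $\omega_{n+1}=\rho(y_0(\omega_n))$. By totality and induction, the $n$-step payoff at $*$ or $\dagger$ is $\omega_n$. This holds for every controller and memory state, whatever observation the controller receives.

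(a) Let $v_n=(\Psi_c)^n\omega$. We show that $\Psi_{\hat c}Lv_n=Lv_{n+1}$. At $\dagger$ both sides equal $\omega_{n+1}$. At $b=(o,p)$, the computation in Lemma 1 uses (5) only at $b$, and gives
$$\Psi_{\hat c}Lv_n(b,q)=\sigma_{s'\leftarrow p}\Psi_c^ov_n(s',q).$$
Here $s'$ ranges over $S_o+\{*\}$. On $S_o$ we have $\Psi^o_cv_n=v_{n+1}$ by definition, and at $*$ both equal $\omega_{n+1}$. Thus $(\Psi_{\hat c})^nL\omega=Lv_n$. Now evaluate at $es$.

(b) As in the classical reduction, we track the belief in memory. Let $k:Q\times B\to M(A\times Q)$ be a controller of $\hat c^{\rm full}$.

If $\mathrm{Det}(a,\iota b)=(r,t)$, let $\beta_{a,b}\in B^O$ be the restriction of $\beta_t$. If $\mathrm{Det}(a,\iota b)\in E$, choose $\beta_{a,b}$ arbitrarily. Define an observation-based controller with memory $Q\times B^O$ by
$$k'((q,\beta),o)=M\big[(a,q')\mapsto(a,(q',\beta_{a,b}))\big]\big(k(q,b)\big),\qquad b=\beta(o).$$
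Let $H_n$ be the payoffs of $k$ in $\hat c^{\rm full}$, and $G_n$ those of $k'$ in $\hat c$. We claim that
$$G_n(b,(q,\beta))=H_n(b,q)\quad\text{whenever } b=\dagger\text{ or }\beta(\bar ob)=b.\tag{6}$$

This holds at $\dagger$ for all $n$. It holds for $n=0$ because $L\omega$ ignores memory. For the inductive step, let $b\ne\dagger$ and $\beta(\bar ob)=b$. By (1),
$$G_{n+1}(b,(q,\beta))=\nu_{(a,q')\leftarrow k(q,b)}\;\rho_{t\leftarrow\mathrm{Det}(a,\iota b)}\;\sigma_{o'\leftarrow w_t}\;G_n\big(\beta_t(o'),(q',\beta_{a,b})\big).$$
The formula for $H_{n+1}(b,q)$ is the same, with last term $H_n(\beta_t(o'),q')$.

If $\mathrm{Det}(a,\iota b)\in E$, the expression $\rho_{t\leftarrow\mathrm{Det}(a,\iota b)}(\cdots)$ does not depend on its body. If $\mathrm{Det}(a,\iota b)=(r,t)$, it depends only on the body at this $t$. In that case $\beta_{a,b}$ is the restriction of $\beta_t$. Since $\bar o\beta_t(o')=o'$ for $o'\in O$ and $\beta_t(*)=\dagger$, the induction hypothesis applies at every $o'$. This proves (6).

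Start $k'$ with $\beta$ constantly $es$, and apply (6) and (a).

(c) Strictness gives $L\bot=\bot$. Every controller of $\hat c$ yields one of $\hat c^{\rm full}$ by precomposition with $\bar o$. So (a) and (b), with $M=\mathrm{Id}$, show that the three joins range over the same payoffs. For a set of initial states, the joins are computed pointwise. ∎

## 4. Splitting is necessary

Let $c$ be an output system. An *exact model* of $c$ is any output system $d$, with the same $R$, $A$ and $O$, such that:

- **(E1)** every scheduler $O^+\to A$ has the same trace in $d$ as in $c$;
- **(E2)** every trace of a scheduler of $d^{\rm full}$ is the trace of some scheduler of $c$.

These are the two steps of a belief reduction: $d$ behaves like $c$, and revealing the state of $d$ gives the scheduler no new power. The states of $d$ need not be beliefs, and $d$ may depend on $c$ in any way.

A monad *has rank* if there is an infinite cardinal $\kappa$ such that every element of every $TY$ comes from $TY_0$ for some $Y_0\subseteq Y$ with $|Y_0|\le\kappa$. All finitary monads have rank.

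**Theorem 5.** A monad on $\mathbf{Set}$ with rank splits if and only if every output system has an exact model.

If $T$ splits, apply Theorem 4(a) and (b) to the trace evaluation. This direction does not need rank.

For the converse, fix $f:X\to O$ and $t\in T_*X$. We construct a splitting of $t$. If $O$ is empty, then so is $X$, and $w=t$ works. So assume $O\neq\emptyset$.

### Notation

A partial map $p:Y\rightharpoonup Y'$ induces $p_*:T_*Y\to T_*Y'$, which sends the variables outside its domain to $*$. This assignment is functorial, and
$$p_*(w[z:=r_z])=w[z:=p_*r_z].$$
For $r\in T_*X$ we use the following abbreviations.

- For $Y\subseteq X$, $r|_Y$ is $r$ with all variables outside $Y$ replaced by $*$.
- $r^a$ is the image of $r$ under $x\mapsto(x,a)$.
- For a partial map $\psi$ on $O$, $t^\psi$ is the image of $t$ under $x\mapsto(x,\psi(fx))$.

### The test system

Enlarge $\kappa$ so that $|O|,|T_*X|\le\kappa$. Let $A$ have cardinality $\Theta=(2^\kappa)^+$, and let $R$ be the free algebra $T_*(X\times A)$.

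The system $c_t$ has states $X+\{*,s_0\}$ and initial state $s_0$. Its observation map extends $f$ arbitrarily. Its transitions are
$$\delta(a,s_0)=(\eta*,\,t),\qquad\delta(a,x)=(\eta(x,a),\,\eta x),\qquad\delta(a,*)=(\eta*,\,\eta*).$$
A scheduler whose second action on observation $o$ is $\psi(o)$ has $\mathrm{tr}_1=t^\psi$.

Let $d$ be any output system with the same $R$, $A$ and $O$. Fix an action $a_0$, and let $w$ be the successor term of the initial state of $d$ under $a_0$. By rank, we may regard $w$ as an element of $TZ$ for a set $Z$ of at most $\kappa$ states.

Let $g:Z\to O$ give the observations of these states, and let $r(z,a)\in R$ be their outputs. A scheduler of $d^{\rm full}$ that plays $a_0$ and then $\chi(z)$ has
$$\mathrm{tr}_1=w[z:=r(z,\chi z)].\tag{7}$$

The outputs $r(z,a)$ may depend on $a$ in an arbitrary way. We first make this dependence uniform on a large set of actions.

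**Lemma 6.** There are $C\subseteq A$ with $|C|=\kappa$ and terms $r_z\in T_*X$ such that
$$\pi_*\,r(z,a)=r_z^{\,a}\qquad(z\in Z,\ a\in C),$$
where $\pi:X\times A\rightharpoonup X\times C$ is the partial identity.

*Proof.* Let $\pi_a:X\times A\rightharpoonup X$ send $(x,a)$ to $x$ and be undefined on pairs $(x,b)$ with $b\ne a$. As $a$ varies, the family $\big((\pi_a)_*r(z,a)\big)_{z\in Z}$ takes at most $\kappa^\kappa=2^\kappa$ values. It therefore has a constant value $(r_z)_z$ on a set $A_1$ of cardinality $\Theta$.

For $a\in A_1$, use rank to choose $K_a\subseteq A$ with $|K_a|\le\kappa$ such that every $r(z,a)$, $z\in Z$, comes from $T_*(X\times K_a)$. We need $C\subseteq A_1$ of size $\kappa$ with $b\notin K_a$ for all distinct $a,b\in C$. This is a case of the free set theorem [9], and we recall the standard proof of this case.

Identify $A_1$ with the regular cardinal $\Theta>\kappa^+$, and put $K'_a=K_a\cap A_1$. On the stationary set of ordinals of cofinality $\kappa^+$, the map $a\mapsto\sup(K'_a\cap a)$ is regressive. By Fodor's lemma it has a constant value $\gamma$ on an unbounded set. In that set choose an increasing sequence $(b_i)_{i<\kappa}$ above $\gamma$, with each $b_j$ above all elements of $\bigcup_{i<j}K'_{b_i}$. For $i<j$ we have $b_j\notin K_{b_i}$ by choice, and $b_i\notin K_{b_j}$ because $\gamma<b_i<b_j$. Let $C=\{b_i:i<\kappa\}$.

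For $a\in C$, the map $\pi$ agrees on $X\times K_a$ with $\pi_a$ followed by $x\mapsto(x,a)$. Hence $\pi_*r(z,a)=r_z^a$. ∎

For $\chi:Z\to C$, put
$$P^\chi=w[z:=r_z^{\chi z}].$$
This is the image of (7) under $\pi_*$.

### Completion of the proof of Theorem 5

Suppose that $d$ is an exact model of $c_t$. Choose injections $j:O\to C$ and $\chi:Z\to C$. Apply $\pi_*$ to the second outputs in (E1) and (E2). This gives
$$P^{jg}=t^j\qquad\text{and}\qquad P^\chi=t^\psi\tag{8}$$
for some partial map $\psi:O\rightharpoonup C$.

Call $o\in O$ *good* if $\psi(o)=\chi(z)$ for some $z$ with $g(z)=o$. This $z$ is unique, and we call it $z_o$. Distinct good observations have distinct $z_o$. Let $Y=\{x\in X: f(x)\text{ is good}\}$.

We apply three restrictions of the projection $X\times C\to X$ to the equations (8).

First restrict to the pairs $(x,jf(x))$, and use the first equation. Since $j$ is injective,
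$$w[z:=r_z|_{X_{gz}}]=t.$$

Next restrict to the pairs $(x,\chi z)$ with $f(x)=g(z)$, and use the second equation. Since $\chi$ is injective,
$$w[z:=r_z|_{X_{gz}}]=t|_Y.$$
Hence $t|_Y=t$.

Finally restrict to the pairs $(x,\psi f(x))$ with $x\in Y$, and use the second equation again. This gives
$$w[z:=r'_z]=t|_Y=t,$$
where $r'_z=r_z|_{X_o}$ if $z=z_o$ for a good $o$, and $r'_z=r_z|_\emptyset$ otherwise.

Form $w'\in T_*O$ from $w$ by substituting $\eta o$ for each $z_o$ and $r_z|_\emptyset$ for every other $z$. Put $t_o=r'_{z_o}\in T_*X_o$ for good $o$, and $t_o=\eta*$ otherwise. Then $t=w'[o:=t_o]$, so $T$ splits. ∎

**Remark (finite witnesses).** The large action set serves only to handle arbitrary models. Suppose that $d$ is given by (5), for a belief structure that depends only on the observation map. Then $w=\alpha(t)$ and $r(b,a)=r_b^a$, where $r_b$ is $\iota b$ with $s_0$ replaced by $*$. Lemma 6 is then unnecessary, and any $A=C$ into which $O$ and $Z$ inject will do.

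For finitary $T$, a term that does not split can be chosen with $X$ and $O$ finite, and $Z$ is finite too. So if a finitary monad does not split, every such construction fails to be exact on a system with finitely many states, actions and observations.

## 5. Necessity for optimal values

Let $c$ and $d$ be output systems with the same $R$, $A$ and $O$. Call $d$ a *value-exact model* of $c$ if, for every objective,

- every scheduler $O^+\to A$ has the same value in $c$ and $d$; and
- $V^*(d^{\rm full})=V^*(c)$.

If $T$ splits, value-exact models exist by Theorem 4.

The converse fails for general monads, because objectives can be scarce. In a monotone algebra for the free group monad, $x\le y$ implies $y=xx^{-1}y\le xy^{-1}y=x$. Every objective is therefore a singleton, although this monad does not split (Section 6). This is why Theorem 5 uses traces.

We do obtain necessity for values in two cases. An equation is *linear* if the same variables occur on its two sides, each exactly once on each side.

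**Theorem 7.**

(a) Let $T$ be presented by operations of finite positive arity and linear equations. Every output system has a value-exact model if and only if $T$ splits.

(b) Let $T$ be the monad of nonempty finitely generated convex sets of distributions [3]. Some output system has no value-exact model. In particular, $T$ does not split.

*Proof.* (a) Only necessity remains. Let $R$ be the output algebra of $c_t$, and extend its operations elementwise to $\mathcal P(R)$. A term without repeated variables evaluates on subsets to the set of its values, so linear equations remain valid [7]. Thus $\mathcal P(R)$ is a monotone $T$-algebra. It is strict because there are no constants.

The map $r\mapsto\{r\}$ is a homomorphism. In its two-step objective, a scheduler has value $(\{\mathrm{tr}_0\},\{\mathrm{tr}_1\})$, and joins are unions. Value-exactness therefore implies (E1) and (E2) for $\mathrm{tr}_1$. The proof of Theorem 5 used only these.

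(b) Let $X=\{x_1,x_2,y_1,y_2\}$ and $O=\{1,2\}$, with $f(x_i)=1$ and $f(y_i)=2$. Put
$$t=\mathrm{conv}\{\tfrac12x_1+\tfrac12y_1,\ \tfrac12x_2+\tfrac12y_2\}.$$
Suppose that $d$ is a value-exact model of $c_t$. Apply Lemma 6, which did not use exactness, and choose distinct $a_1,a_2,b\in C$.

Minimum expectation makes $[0,1]$ a strict monotone $T$-algebra. For $\theta\in[0,1]$, let $h_\theta:R\to[0,1]$ be the homomorphism with
$$(x_1,a_1)\mapsto1,\qquad(x_2,a_2)\mapsto1,\qquad(y_1,b)\mapsto\theta,\qquad(y_2,b)\mapsto1-\theta,$$
and with all other generators, including $*$, sent to $0$. It factors through $\pi_*$. We use the two-step objectives of the $h_\theta$.

For $\psi:O\to A$,
$$h_\theta(t^\psi)=\tfrac12\min_{i=1,2}\big(h_\theta(x_i,\psi(1))+h_\theta(y_i,\psi(2))\big).$$
One of the two values $h_\theta(x_i,\psi(1))$ is always zero. So at $\theta=1/2$, the second coordinate of $V^*(c_t)$ is at most $1/4$.

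Let $\psi_i(1)=a_i$ and $\psi_i(2)=b$. The same formula gives
$$h_0(t^{\psi_1})=h_1(t^{\psi_2})=\tfrac12 .$$

Define $\chi(z)=b$ when $g(z)=2$. When $g(z)=1$, let $\chi(z)$ be an $a_i$ that maximises $h_\theta(r_z^{a_i})$. These two numbers do not depend on $\theta$, so $\chi$ can be chosen independently of $\theta$.

Put $H(\theta)=h_\theta(P^\chi)$. By monotonicity and the first condition of value-exactness,
$$H(\theta)\ge h_\theta(P^{\psi_ig})=h_\theta(t^{\psi_i})\qquad(i=1,2).$$
Thus $H(0)\ge1/2$ and $H(1)\ge1/2$. The function $H$ is a minimum of affine functions of $\theta$, so it is concave, and $H(1/2)\ge1/2$.

By (7), a scheduler of $d^{\rm full}$ achieves $H(1/2)$. This contradicts the bound $1/4$. ∎

The term in (b) is a nonrectangular set of priors, a known obstruction to dynamic consistency [4]. The theorem shows that no change of state space removes the obstruction while keeping the same transition type, actions and observations.

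## 6. Which monads split?

**Monads that split.**

- **Finitely supported weights in any semiring.** Let $t_o$ be the restriction of $t$ to $X_o$. Let $w$ give weight $1$ to each of the finitely many observations that occur, and weight $t(*)$ to $*$. The same argument applies to the full powerset.
- **Distributions, subdistributions and nonempty subsets.** Take $w=f_*t$. Let $t_o$ be the conditional distribution, or the intersection with $X_o$. For observations that do not occur, put $t_o=\eta*$.
- **Affine combinations over any ring**, including signed probabilities. Use the semiring formulas, and adjust the coefficient of $*$ in $w$ and in each $t_o$ to make the total weight $1$.
- **The state monad** $(X\times N)^N$. Suppose $t(m)=(x,m')$. If $x\in X$, put $w(m)=(fx,m)$ and $t_{fx}(m)=t(m)$. If $x=*$, put $w(m)=(*,m')$. Set all remaining values $t_o(m)$ to $(*,m)$.

Signed probabilities show why Definition 3 needs $*$. Take $t=x+y-y'$ with $f(y)=f(y')\ne f(x)$. Without $*$, the term $w$ would have to give $f(y)$ weight zero, and $y-y'$ would be lost. So exact models can exist where conditioning is impossible.

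Multisets show that Theorem 4 goes beyond the construction of [12], whichever belief decomposition is chosen. A normalised $\mathbb N$-weighted belief is a single state. Hence $\mu\circ T\iota$ is bijective, $\alpha$ is forced, and $\mathsf{Bel}(c)\cong c$.

Now let the initial state move, with reward $0$, to $x+y$, where $x$ and $y$ have the same observation. Let $x$ pay $1$ only on action $a$, let $y$ pay $1$ only on action $b$, and let both then stop. The optimal total reward is $1$ in $c$ and $2$ in $\mathsf{Bel}(c)^{\rm full}$. By Theorem 4, it is $1$ in $\hat c^{\rm full}$.

**Monads that do not split.** We use the row-counting argument of one-way communication complexity. Suppose that
$$t(\bar x,\bar y)=w\big(t_1(\bar x,*),\,t_2(\bar y,*),\,*\big).$$
Evaluate this in a nonempty finite algebra $D$, with the value of $*$ fixed. As $\bar x$ varies, the function $\bar y\mapsto t(\bar x,\bar y)$ is determined by $t_1(\bar x,*)\in D$. So at most $|D|$ such functions occur.

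- In the symmetric group $S_3$, the term $(x_1y)x_2$ gives $36$ functions of $y$, because the centre is trivial. So the free group, monoid, semigroup and magma monads do not split.
- In $\{0,1\}$, the term $(x_1\wedge y_1)\vee(x_2\wedge y_2)$ gives four functions of $(y_1,y_2)$. So the free lattice, distributive lattice and Boolean algebra monads do not split.

By Theorem 5, each of these monads has a system with no exact model. For nonempty lists and binary trees, Theorem 7(a) also excludes value-exact models.
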